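\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Toric integrable geodesic flows]{A Simple Proof of the Lee--Tolman Theorem on Toric Integrable Geodesic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Tolman proved that a compact, connected Riemannian $n$-manifold $Q$ with
toric integrable geodesic flow has the same cosphere bundle as $\T^n$, up to
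equivariant contactomorphism, provided that $\pi_1(Q)$ is infinite or that $n$ is
odd and different from $3$. We give a simpler proof, which does not use the
classification of contact toric manifolds and involves no comparison of Betti
numbers. It also shows that $Q$ is diffeomorphic to $\T^n$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact, connected Riemannian manifold $Q$ of dimension $n$, and let
$h(q,p)=|p|$ be the length function on $T^*Q\smallsetminus Q$. The Hamiltonian flow
$\phi_t$ of $h$ is the {\bf geodesic flow}. It is called {\bf toric integrable} when
$\T^n=\R^n/\Z^n$ acts effectively\footnote{\label{circle}When $n=1$, the space
$T^*Q\smallsetminus Q$ has two components, and the action must be understood to be
effective on each; otherwise one could rotate them at different speeds. With this
convention the cosphere bundle consists of two free orbits, and
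Theorem~\ref{main} and Corollary~\ref{cor} are trivial for $n=1$.}
on $T^*Q\smallsetminus Q$ by symplectomorphisms that preserve $h$ and commute with
positive rescaling of covectors. Flat tori have this property, as do the round
spheres $S^2$ and $S^3$.

These flows arise in the work of Toth and Zelditch on eigenfunctions of the
Laplacian \cite{tz}. Lerman and Shirokova showed that on a torus they come only
from flat metrics \cite{ls}. Lerman then classified compact contact toric manifolds
\cite{l2}, and Lee applied this classification to geodesic flows on $3$-manifolds
\cite{lee}. Theorem~\ref{main} below is due to Lee and Tolman \cite{leet}. Their
proof, the only one we know of, goes through Lerman's list. They calculate Betti
numbers of the manifolds on it, using the Hard Lefschetz theorem, and compare these
with the restrictions on the cohomology of cosphere bundles found by McCord, Meyer,
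and Offin. For $n=2$ and $n=3$ they invoke separate theorems of Lerman and of Lee.
The purpose of this paper is to give a proof that needs none of these results.

We work on the cosphere bundle $\pi\colon M=S(T^*Q)\to Q$, with its contact form
$\alpha=\sum p_i\,dq_i$. A symplectomorphism that commutes with rescaling preserves
$\sum p_i\,dq_i$. So toric integrability makes $M$ a {\bf contact toric manifold},
that is, a $(2n-1)$-manifold with an effective $\T^n$-action and an invariant
contact form. We write $X_M$ for the vector field generated by $X\in\ft=\R^n$, and
define the {\bf moment map} $\Psi\colon M\to\ft^*$ by
$\langle\Psi,X\rangle=\alpha(X_M)$.

Our proof rests on two observations about a fiber $S$ of $\pi$. First, if even one
geodesic has no conjugate points, then all orbits are transverse to the fibers, and
the action map $\T^n\times S\to M$ is itself the contactomorphism we want. Second,
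if $n$ is odd, then an Euler class detects $S$ in cohomology; for $n\geq5$, no
product of classes of degree two can do so.

\begin{maintheorem}[Lee and Tolman]\label{main}
Suppose that the geodesic flow of a compact, connected Riemannian $n$-manifold $Q$
is toric integrable, and that either $\pi_1(Q)$ is infinite or $n$ is odd and
$n\neq3$. Then there is an equivariant contactomorphism from $S(T^*Q)$ to
$S(T^*\T^n)=\T^n\times S^{n-1}$.
\end{maintheorem}

\begin{proof}
By footnote~\ref{circle}, we may take $n\geq2$. Let $\tQ$ be the universal cover
of $Q$.

Suppose that $\pi_1(Q)$ is infinite. Then $\tQ$ is complete and not compact, so it
contains arbitrarily long minimizing segments. Move their midpoints into a fixed
compact set by deck transformations and pass to a limit. The result is a minimizing
geodesic $\R\to\tQ$, whose projection to $Q$ has no conjugate points. By
Proposition~\ref{transverse}, all orbits are transverse to the fibers of $\pi$, and
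Proposition~\ref{standard} provides the contactomorphism.

It remains to rule out the case that $\pi_1(Q)$ is finite and $n\geq5$ is odd. In
this case the vector fields $X_M$ lift to the finite cover $S(T^*\tQ)$ of $M$, where
they generate an action of $\R^n$ preserving the contact form. The kernel $\Lambda$
of this action lies in $\Z^n$, and has finite index because $\Z^n$ acts by deck
transformations. Replacing $Q$ by $\tQ$ and $\T^n$ by $\R^n/\Lambda$, we may assume
that $Q$, and hence $M$, is simply connected. Then the rank $n-1$ vector bundle
$\ker d\pi$ is orientable. It restricts to $TS$ on a fiber $S$, so its Euler class
$e\in H^{n-1}(M;\R)$ satisfies
\[
\langle e,[S]\rangle=\chi(S^{n-1})=2.
\]
By Proposition~\ref{even}, $e$ is a sum of products of classes of degree two. Since
$H^2(S;\R)=0$, it restricts to zero on $S$. This is a contradiction.
\end{proof}

\begin{coro}\label{cor}
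Under the hypotheses of Theorem~\ref{main}, $Q$ is diffeomorphic to $\T^n$ and its
metric is flat.
\end{coro}

\begin{proof}
The proof above shows that $\pi_1(Q)$ is infinite and that
Propositions~\ref{transverse} and~\ref{standard} apply. So $Q$ has no conjugate
points and is diffeomorphic to $\T^n$. By the theorem of Burago and Ivanov
\cite{bi}, a Riemannian torus without conjugate points is flat.
\end{proof}

\begin{remark}
Lee and Tolman deduce that $Q$ is homeomorphic to $\T^n$ from theorems of Hsiang and
Wall, Freedman, Perelman, and Waldhausen, and they leave its smooth type open
\cite[Remark~1.2]{leet}. Here the diffeomorphism is just the restriction of $\pi$ to
an orbit. Butler \cite{bu} had earlier excluded exotic tori under other
integrability hypotheses, also by projecting an invariant torus to the base.
\end{remark}

\begin{remark}
When $\pi_1(Q)$ is infinite, our proof of Theorem~\ref{main} uses only textbook facts
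about Jacobi fields and torus actions. When it is finite, we also use the de Rham
theorem for orbit spaces and the general results recalled in Theorems~\ref{convex}
and~\ref{quotient}. These two theorems underlie the proof in \cite{leet} as well.
\end{remark}

\section{Contact toric manifolds}

In this section we establish the one cohomological fact used above. Here
$(M,\alpha)$ is any compact, connected contact toric manifold of dimension
$2n-1\geq5$, and $C=\{t\Psi(x)\mid t\geq0,\ x\in M\}$ is its {\bf moment cone}. We
regard $S^{n-1}$ as the unit sphere in $\ft^*$.

We first recall the convexity theorem, which goes back to Banyaga and Molino. The
statement below combines \cite[Lemma~2.12]{l2} and \cite[Theorem~1.2]{l1} with the
local normal form for the symplectization of $M$
\cite[Proposition~1.1 and Appendix~B]{kl}.

\begin{theorem}\label{convex}
The moment map vanishes nowhere, $C$ is a convex polyhedral cone with nonempty
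interior, and $\Psi/|\Psi|$ induces a homeomorphism $M/\T^n\to C\cap S^{n-1}$. The
isotropy algebra of a point $x$ is spanned by the normals to the facets of $C$ that
contain $\Psi(x)$.
\end{theorem}

Part (i) of the next theorem is due to Boyer and Galicki \cite{bg}; see
\cite[Theorem~4.3]{ls} for the short proof. Part (ii) is Danilov's theorem \cite{d},
which applies because these orbifolds are projective simplicial toric varieties
\cite{lt}.

\begin{theorem}\label{quotient}
\textup{(i)} If $\langle\Psi,X\rangle>0$ on $M$ for some $X\in\ft$, then some circle
in $\T^n$ acts locally freely on $M$ with quotient a symplectic toric orbifold.

\textup{(ii)} The real cohomology ring of a compact, connected symplectic toric
orbifold is generated in degree two.
\end{theorem}

The following proposition can also be extracted from the classification; compare
\cite[\S4]{ls} and Luo's calculation of the cohomology ring \cite{luo}. We prove it
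directly.

\begin{prop}\label{even}
If $n\geq4$ and $H^1(M;\R)=0$, then the ring $H^{\mathrm{even}}(M;\R)$ is generated
by $H^2(M;\R)$.
\end{prop}

\begin{proof}
Suppose that $C$ contains a line $\R\eta$. The inward normal to a facet is
nonnegative on $C$, so it vanishes on $\eta$. By Theorem~\ref{convex}, $\eta$
annihilates every isotropy algebra. Thus the form $\langle\eta,d\theta\rangle$ on
$\T^n$ descends to every orbit. Pull these forms back to invariant tubular
neighborhoods, and patch them with an invariant partition of unity. This gives an
invariant one-form $\beta$ on $M$ with $\beta(X_M)=\langle\eta,X\rangle$ for all
$X\in\ft$. By Cartan's formula $d\beta$ is basic, that is, invariant and annihilated
by contraction with each $X_M$.

The complex of basic forms computes $H^*(M/\T^n;\R)$ \cite{v}. By
Theorem~\ref{convex}, $M/\T^n$ is either contractible or an $(n-1)$-sphere, so its
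second cohomology vanishes. Hence $d\beta=d\sigma$ for a basic one-form $\sigma$. The
closed form $\beta-\sigma$ is not exact, because an orbit map $\T^n\to M$ pulls it
back to $\langle\eta,d\theta\rangle$. This contradicts $H^1(M;\R)=0$.

So the closed convex cone $C$ contains no line, and therefore some $X\in\ft$ is
positive on $C\smallsetminus\{0\}$. Let $N=M/S^1$ be the orbifold given by
Theorem~\ref{quotient}(i). In the Gysin sequence
\[
H^{2j}(N;\R)\longrightarrow H^{2j}(M;\R)\longrightarrow H^{2j-1}(N;\R),
\]
Theorem~\ref{quotient}(ii) shows that the last group is zero and that the first is
spanned by products of classes of degree two.
\end{proof}

\section{Geodesics without conjugate points}

In this section we show that one geodesic without conjugate points forces every
orbit to be transverse to the fibers. From now on $M=S(T^*Q)$, where $Q$ is compact
and connected, has dimension $n\geq2$, and has toric integrable geodesic flow. The
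link between conjugate points and the projections of invariant Lagrangian
submanifolds is well known from work of Ma\~n\'e \cite{m} and of Bialy and
Polterovich \cite{bp}, and it is applied to free torus actions in \cite{tz,ls}. Our
task is to use it without knowing in advance that the action is free.

Recall that a geodesic $\gamma\colon\R\to Q$ has no conjugate points exactly when
the index form
\[
I(Y,Z)=\int_\R\big(\langle Y',Z'\rangle-\langle R(Y,\gamma')\gamma',Z\rangle\big)\,dt
\]
is positive semidefinite on continuous, piecewise smooth, compactly supported vector
fields along $\gamma$. The first lemma is classical; see Green \cite{g} and Eberlein
\cite{e}.

\begin{lemma}\label{green}
Along a geodesic without conjugate points, a bounded Jacobi field $J$ with $J(0)=0$
vanishes identically.
\end{lemma}

\begin{proof}
Let $Y_L=(1-t/L)J$ on $[0,L]$, and let $Y_L=0$ elsewhere. Fix a smooth, compactly
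supported field $Z$ with $Z(0)=J'(0)$. The Jacobi equation and integration by parts
give, as $L\to\infty$,
\[
I(Y_L,Y_L)=\frac1{L^2}\int_0^L|J|^2\,dt\longrightarrow0
\qquad\text{and}\qquad
I(Y_L,Z)\longrightarrow-|J'(0)|^2.
\]
The Cauchy--Schwarz inequality for $I$ now forces $J'(0)=0$.
\end{proof}

We need two simple properties of the orbits. First, $d\alpha$ vanishes on each orbit,
because the fields $X_M$ commute and the functions $\alpha(X_M)$ are invariant.
Second, $\phi_t$ preserves each orbit. Indeed, a free orbit is a Lagrangian
submanifold of $T^*Q$ on which $h$ is constant, so it is preserved. The free orbits
are dense, since the action is effective and $M$ is connected, and
$\phi_t(x)\in\T^n\cdot x$ is a closed condition on $x$.

For $x\in M$, let $\gamma_x(t)=\pi(\phi_t(x))$. A vector $v\in T_xM$ determines the
Jacobi field $J_v(t)=d(\pi\circ\phi_t)(v)$ along $\gamma_x$. As usual,
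$v\mapsto J_v$ is injective, and
$d\alpha(v,w)=\langle J_v',J_w\rangle-\langle J_v,J_w'\rangle$. Define
\[
A_x\colon\ft\to T_{\pi(x)}Q,\qquad A_x(X)=d\pi(X_M(x)).
\]
This map is invertible exactly when the orbit and the fiber through $x$ are
transverse at $x$. Since the action commutes with $\phi_t$, the Jacobi field
determined by $X_M(x)$ is $t\mapsto A_{\phi_t(x)}(X)$.

\begin{lemma}\label{criterion}
The geodesic $\gamma_x$ has no conjugate points if and only if $A_{\phi_t(x)}$ is
invertible for all $t$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_x$ has no conjugate points. It is enough to show that $A_x$ is
invertible. Let $B\subset T_xM$ be the subspace of vectors $v$ for which $J_v$ is
bounded. By Lemma~\ref{green}, $d\pi$ is injective on $B$, so $\dim B\leq n$. Choose a
$\T^n$-invariant metric on $M$. Since $\phi_t$ commutes with the action and preserves
each orbit,
\begin{equation}\label{length}
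|d\phi_t(X_M(y))|=|X_M(\phi_t(y))|=|X_M(y)|
\qquad\text{for all } y\in M,\ X\in\ft,\ t\in\R.
\end{equation}
In particular, $B$ contains $T_x(\T^n\cdot x)$. This space has dimension $n-k$, where
$k$ is the dimension of the identity component $H$ of the stabilizer of $x$.

Given $X\in\fh$ and $u\in T_xM$, set $y=\exp_x(su)$ in \eqref{length}, divide by $s$,
and let $s\to0^+$. We obtain $|d\phi_t(X\cdot u)|=|X\cdot u|$, where $\fh$ acts on
$T_xM$ by the isotropy representation. So $B$ also contains $\fh\cdot T_xM$, the sum
of the nontrivial weight spaces of $H$. This sum has dimension at least $2k$, because
the isotropy representation is faithful. It meets $T_x(\T^n\cdot x)$ only in $0$,
because $H$ fixes the orbit pointwise. Therefore
\[
n\geq\dim B\geq(n-k)+2k.
\]
Hence $k=0$, and $X\mapsto X_M(x)$ embeds $\ft$ in $B$. As $d\pi$ is injective on $B$,
the map $A_x$ is invertible.

The converse is Jacobi's criterion. Write $A_{\phi_t(x)}$ as an invertible matrix
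$A(t)$, using a parallel orthonormal frame. Its columns are Jacobi fields, and
$A^{\top}A'=(A')^{\top}A$ because $d\alpha$ vanishes on the orbit. Any Jacobi field
can be written as $J=Ac$ with $c\colon\R\to\R^n$. The Wronskian
$w=A^{\top}J'-(A')^{\top}J=A^{\top}Ac'$ is constant, so
$\langle c,w\rangle'=|Ac'|^2$. If $J$ vanishes at two different times, then so does
$c$. Integrating shows that $c'=0$ between them, and so $J=0$.
\end{proof}

\begin{prop}\label{transverse}
If some geodesic $\R\to Q$ has no conjugate points, then no geodesic has conjugate
points, and $A_x$ is invertible for every $x\in M$.
\end{prop}

\begin{proof}
Let $K$ be the set of $x\in M$ for which $\gamma_x$ has no conjugate points. It is
nonempty, and it is compact because the existence of a field $Y$ with $I(Y,Y)<0$ is
an open condition. Let $U$ be the open set on which $A_x$ is invertible. By
Lemma~\ref{criterion}, $K$ is the largest flow-invariant subset of $U$.

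If $\theta\in\T^n$ is close to $0$, then $\theta\cdot K$ is a flow-invariant subset
of $U$, so it lies in $K$. Such elements generate $\T^n$, and so $K$ is
$\T^n$-invariant. Since every orbit is flow-invariant, it follows that
\[
K=\{x\in M\mid\T^n\cdot x\subset U\}.
\]
This set is open because $\T^n$ is compact. As $M$ is connected, $K=U=M$.
\end{proof}

\section{Cosphere bundles with transverse orbits}

In this section we assume that $A_x$ is invertible for every $x\in M$, and we write
down the contactomorphism. Fix $q\in Q$, let $S=\pi^{-1}(q)$, and for $p\in S$
consider the maps
\[
F\colon\T^n\times S\to M,\quad F(\theta,p)=\theta\cdot p,
\qquad\text{and}\qquad
c_p\colon\T^n\to Q,\quad c_p(\theta)=\pi(\theta\cdot p).
\]
By our assumption, these are local diffeomorphisms between compact, connected
manifolds, and so they are coverings. The same holds for the restriction of $\pi$ to
any orbit. Moreover $\Psi(p)=p\circ A_p\neq0$, so we may define
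$\nu\colon S\to S^{n-1}$ by $\nu(p)=\Psi(p)/|\Psi(p)|$. Let $\alpha_0$ be the standard
contact form on $\T^n\times S^{n-1}$, whose value at $(\theta,\eta)$ is
$\langle\eta,d\theta\rangle$. Since $\alpha$ is invariant and vanishes on $TS$,
\begin{equation}\label{pullback}
F^*\alpha=\langle\Psi(p),d\theta\rangle=|\Psi(p)|\,(\id\times\nu)^*\alpha_0.
\end{equation}

For $n=2$, the next lemma uses the familiar fact that the graphs of cohomologous
closed one-forms intersect; Butler uses it in a similar way in \cite[\S4]{bu}.

\begin{lemma}\label{nu}
The map $\nu$ is a diffeomorphism.
\end{lemma}

\begin{proof}
By \eqref{pullback}, $(\id\times\nu)^*\alpha_0$ is a contact form. Thus
$\id\times\nu$ pulls back the volume form $\alpha_0\wedge(d\alpha_0)^{n-1}$ to a
volume form. So $\nu$ is a local diffeomorphism, and hence a covering. If $n\geq3$,
then $S^{n-1}$ is simply connected and we are done.

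If $n=2$, we must check injectivity. Suppose that $p,p'\in S$ and
$\Psi(p')=r\Psi(p)$ with $r>0$. A path in $S$ from $p'$ to $p$ gives a based homotopy
from $c_{p'}$ to $c_p$. Lifting it through the covering $c_{p'}$, we get a smooth map
$u\colon\T^n\to\T^n$, homotopic to the identity, with $u(0)=0$ and
$c_{p'}\circ u=c_p$. The maps $s(\theta)=\theta\cdot p$ and
$s'(\theta)=u(\theta)\cdot p'$ then satisfy $\pi\circ s=\pi\circ s'=c_p$. The form
\[
(s')^*\alpha-r\,s^*\alpha
=r\big(u^*\langle\Psi(p),d\theta\rangle-\langle\Psi(p),d\theta\rangle\big)
\]
is exact, so it vanishes at some $\theta_0\in\T^n$. Its value there is
$\big(s'(\theta_0)-r\,s(\theta_0)\big)\circ dc_p$. Hence
$s'(\theta_0)=r\,s(\theta_0)$, and $r=1$ because both covectors have length one. So
$s$ and $s'$ take values in the same orbit $O$. They are lifts of $c_p$ through the
covering $O\to Q$ that agree at $\theta_0$, so they agree everywhere. Evaluating at
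$0$ gives $p=p'$.
\end{proof}

\begin{prop}\label{standard}
If $A_x$ is invertible for every $x\in M$, then $M$ is equivariantly contactomorphic
to $(\T^n\times S^{n-1},\alpha_0)$, and $Q$ is diffeomorphic to $\T^n$.
\end{prop}

\begin{proof}
Choose $x\in M$ with trivial stabilizer. If $F(\theta,p)=x$, then
$\nu(p)=\Psi(x)/|\Psi(x)|$, since $\Psi$ is invariant. By Lemma~\ref{nu} this
determines $p$, and therefore also $\theta$. So the covering $F$ has one sheet. By
\eqref{pullback},
\[
(\id\times\nu)\circ F^{-1}\colon M\to\T^n\times S^{n-1}
\]
is an equivariant contactomorphism.

Finally, if $c_p(\theta)=q$, then $\theta\cdot p\in S$ and
$F(\theta,p)=F(0,\theta\cdot p)$, so $\theta=0$. Thus the covering
$c_p\colon\T^n\to Q$ has one sheet as well.
\end{proof}

\end{document}
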